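\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\widehat{\mathscr{B}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cS}{\mathscr{S}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
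\newcommand{\rV}{\mathrm{V}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\saf}{\text{-}\mathrm{safmod}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Birepresentations beyond the asymptotic category]{Simple birepresentations of Soergel bimodules beyond the asymptotic category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Coxeter group $W$ of finite rank, we show that Lusztig's asymptotic categories account for all graded simple birepresentations of Soergel bimodules if and only if $W$ is finite. In irreducible indefinite type, they classify those satisfying relative hard Lefschetz for every apex except the maximal one. For the maximal apex and arbitrary $W$, we classify the simple categorifications of the trivial Hecke module by the graded subalgebras of a Lie algebra attached to $W$.
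\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For finite Coxeter groups, the classification of simple birepresentations of Soergel bimodules was reduced in \cite{MMMTZ} to the same problem for Lusztig's asymptotic fusion categories. Mackaay, Miemietz and Vaz \cite{MMV} recently introduced almost finitary birepresentations in order to treat the category $\cS$ of Soergel bimodules for any Coxeter system $(W,S)$ of finite rank. Let $\J$ be a two-sided cell, $\H\subseteq\J$ a diagonal $H$-cell and $\cA_\H$ its asymptotic category. Their main result, \cite[Theorem 8.20]{MMV}, asserts a biequivalence
\begin{equation}\label{eq:MMV}
\cS\saf_\J\simeq\cA_\H\saf^\bbZ
\end{equation}
for the simple almost finitary birepresentations with apex $\J$, provided that $\H$ contains the longest element $w_I$ of a finite parabolic subgroup. They conjecture that this hypothesis is unnecessary.

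We show that the hypothesis on $\H$ can be removed, but that a hypothesis on the birepresentations has to be added. The proof of \eqref{eq:MMV} begins by replacing $\cS$ with its $\J$-simple quotient. This step is harmless in the finitary theory. For every infinite Coxeter group, however, it loses birepresentations, even graded ones, and \eqref{eq:MMV} fails as stated. Our main aim is to find out where this happens and what is lost.

The starting point is a numerical criterion. Call a birepresentation \emph{tempered} if some diagonal matrix coefficient of its decategorification has bounded degree on the Kazhdan--Lusztig basis. For every cell of every $W$, the right-hand side of \eqref{eq:MMV} classifies exactly the tempered simple birepresentations (Theorem~\ref{thm:tempered}).

Our first main result classifies a family at the opposite extreme, namely the simple birepresentations which categorify the trivial Hecke module $b_s\mapsto v+v^{-1}$. Their apex is the maximal cell $\J_{\max}$. Let $Z$ be the dual nil-Coxeter algebra of $W$, which in the crystallographic case models the cohomology of the flag variety. Let $\fp$ be the Lie algebra of derivations of $Z$ of negative degree which commute with polynomials and Demazure operators. We prove a Galois correspondence: \emph{the simple categorifications of the trivial module are in bijection with the graded Lie subalgebras of $\fp$} (Theorem~\ref{thm:galois}). The algebra $\fp$ is zero for finite $W$ and finite dimensional for affine $W$. In indefinite type, its graded pieces have unbounded dimension, so a single Hecke module of rank one has families of simple categorifications of arbitrarily large dimension.

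It follows that \emph{the asymptotic categories account for all graded simple birepresentations if and only if $W$ is finite} (Theorem~\ref{thm:dichotomy}). For infinite $W$ and $\J=\J_{\max}$, there is no biequivalence \eqref{eq:MMV} of any kind, even if $\cA_\H$ is replaced by another almost fusion category. This cell satisfies the hypothesis of \cite{MMV}, since the optimal bound for the $\ta$-function \cite{HX} implies that it contains some $w_I$.

Our second main result concerns irreducible groups which are neither finite nor affine. For these, \emph{the right-hand side of \eqref{eq:MMV} classifies the simple birepresentations with apex $\J$ satisfying relative hard Lefschetz if and only if $\J\neq\J_{\max}$} (Theorem~\ref{thm:indefinite}). The Lefschetz condition cannot be omitted: we construct a simple birepresentation on an algebra of dimension $18$, with non-maximal apex, which does not factor through the $\J$-simple quotient.

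We do not classify all non-tempered birepresentations. Nor do we decide whether every infinite $H$-cell carries a graded one, or prove an affine version of Theorem~\ref{thm:indefinite}.

Several ingredients have earlier sources. The Morita context of a Duflo involution comes from \cite{MMMTZ,MMV}, and the deduction of separability from relative hard Lefschetz is indicated in \cite{MMV}, following \cite{EW3,ERT}. The algebra $Z$ is due to Kostant and Kumar \cite{KK}, and Patimo \cite{Pa} showed its importance for Soergel modules of infinite groups. For Kac--Moody groups, freeness of $Z$ over the image of the polynomial ring goes back to Kac and Peterson, see \cite{Ka}. Lemma~\ref{lem:free} adapts an argument of Milnor and Moore \cite{MM}.

{\bf Outline of the article.} Section~\ref{sec:general} contains a restriction lemma for birepresentations. In Section~\ref{sec:tempered}, we apply it to Soergel bimodules and describe the tempered birepresentations. The Galois correspondence is proved in Section~\ref{sec:trivial}, and the range of \eqref{eq:MMV} is studied in Section~\ref{sec:range}. We finish with the finitary example in Section~\ref{sec:example}.

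\section{Almost finitary birepresentations}\label{sec:general}

\subsection{Conventions}

All categories are essentially small, $\bbC$-linear, additive and idempotent complete. Such a category is \emph{almost finitary} if it has finite dimensional morphism spaces and countably many isomorphism classes of indecomposables. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$. For indecomposable $X$, the \emph{multiplicity space} is $\mult(X,Y):=\Hom(X,Y)/\rad(X,Y)$.

A non-zero birepresentation is \emph{simple} if it has no stable ideals other than zero and itself. It is then generated by any non-zero object under the action, direct sums and direct summands. As in \cite{MMV}, $\cD\saf$ denotes the $2$-category of simple almost finitary birepresentations of $\cD$, exact morphisms and modifications. A morphism is \emph{exact} if its cocontinuous extension to presheaves is exact. An \emph{almost fusion category} is an almost finitary semisimple rigid monoidal category with simple unit.

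\subsection{Restriction to one object}

\begin{lemma}\label{lem:restrict}
Let $\cK$ be a linear bicategory with almost finitary morphism categories, in which every $1$-morphism $\rF$ has a right adjoint $\rF^*$. For any object $\tj$, the assignment $\bfM\mapsto\bfM(\tj)$ is a biequivalence from the full sub-$2$-category of $\cK\saf$ given by $\bfM(\tj)\neq0$ to $\cK(\tj,\tj)\saf$.
\end{lemma}

\begin{proof}
For a birepresentation $\bfN$ of $\cK(\tj,\tj)$, let $\bfN^\uparrow(\ti)$ be the additive and idempotent completion of the category of pairs $(\rF,N)\in\cK(\tj,\ti)\times\bfN$, with
\[
\Hom((\rF,N),(\rG,N')):=\Hom_\bfN(N,\rF^*\rG N').
\]
Identities are given by the units of the adjunctions and composition by the counits. A $1$-morphism $\rH$ sends $(\rF,N)$ to $(\rH\rF,N)$ and acts on morphisms by inserting its unit. A $2$-morphism $\rH\to\rH'$ acts through its mate $1\to\rH^*\rH'$. By the triangle identities, $\bfN^\uparrow$ is a birepresentation, depending $2$-functorially on $\bfN$.

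By adjunction, $(\rF,N)\mapsto\rF N$ defines a natural equivalence $\bfN^\uparrow(\tj)\to\bfN$ and a natural fully faithful morphism $\bfM(\tj)^\uparrow\to\bfM$. The latter is an equivalence when $\bfM(\tj)$ generates $\bfM$. It remains to show that, for such $\bfM$, restriction preserves and reflects almost finitarity, simplicity and exactness. For the first property, this is clear from the construction.

A stable ideal $\mathbf I$ of $\bfM(\tj)$ is the restriction of the stable ideal of those $f$ with $\rG f\in\mathbf I$ for all $\rG$ with target $\tj$. Thus $\bfM(\tj)$ is simple if $\bfM$ is. Conversely, a non-zero stable ideal of $\bfM$ contains a non-zero $f\colon\rF N\to M$, and hence $\rF^*f\neq0$. If $\bfM(\tj)$ is simple, the ideal contains all identities in $\bfM(\tj)$, so it is everything.

Finally, let $\Psi\colon\bfM\to\bfM'$ be a morphism, $\rF\in\cK(\tj,\ti)$ and $N'\in\bfM'(\tj)$. For a presheaf $P$ on $\bfM(\ti)$, we have
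\[
(\Psi_\ti P)(\rF N')\cong(\Psi_\tj(P\circ\rF))(N'),
\]
because both sides are cocontinuous in $P$ and agree on representables. Hence exactness of $\Psi_\tj$ implies that of $\Psi_\ti$.
\end{proof}

\section{Tempered birepresentations of Soergel bimodules}\label{sec:tempered}

\subsection{Soergel bimodules}

Let $(W,S)$ be a Coxeter system of finite rank and $\mathfrak h$ the real realization used in \cite{EW1,EW3}. It is faithful, the simple roots and the simple coroots are linearly independent, and $\langle\alpha_s,\alpha_t^\vee\rangle=-2\cos(\pi/m_{st})$. An element $\rho\in\mathfrak h^*$ is \emph{dominant regular} if it is positive on all $\alpha_s^\vee$. Let $R=\mathrm{Sym}(\mathfrak h_\bbC^*)$, with $\mathfrak h^*_\bbC$ in degree two. Let $\cS$ be the category of Soergel bimodules and degree-preserving maps. Its indecomposables are the $\rB_x(k)$, for $x\in W$ and $k\in\bbZ$, where $M(1)_i=M_{i+1}$. The cell preorders are oriented so that the neutral element is minimal.

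Lusztig's $\ta$-function is bounded by \cite{CH}. Together with \cite{EW1}, this gives the properties P1--P15, see \cite[Chapter 15]{Lu}. We use the following consequences of these properties and of Soergel's hom-formula \cite{EW1}, along with their mirror images.

\begin{enumerate}[(S1)]
\item The space $\Hom(\rB_x,\rB_y(k))$ is zero for $k<0$ and has dimension $\delta_{x,y}$ for $k=0$. The object $\rB_{x^{-1}}$ is left and right dual to $\rB_x$.
\item If $x\leq_Jy$, then $\ta(x)\leq\ta(y)$, with equality only if $x\sim_Jy$. If $x\leq_Ly$ and $\ta(x)=\ta(y)$, then $x\sim_Ly$.
\item If $\rB_z(k)\mid\rB_x\rB_y$, then $|k|\leq\ta(z)$. Every left cell contains a unique Duflo involution $d$. For $x,z$ in that cell, $\rB_z(\pm\ta(z))$ has multiplicity $\delta_{x,z}$ in $\rB_x\rB_d$.
\item For $k\leq\ta(x)$, the spaces $\Hom(R,\rB_x(k))$ and $\Hom(\rB_x,R(k))$ are one-dimensional if $x$ is a Duflo involution and $k=\ta(x)$, and zero otherwise.
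\end{enumerate}

We also need relative hard Lefschetz \cite{EW3}. For $k\geq0$ and dominant regular $\rho$, multiplication by $\rho^k$ between the two factors induces an isomorphism
\begin{equation}\label{eq:RHL}
\mult(\rB_z(k),\rB_x\rB_y)\xrightarrow{\ \sim\ }\mult(\rB_z(-k),\rB_x\rB_y).
\end{equation}

\begin{lemma}\label{lem:apex}
Every simple birepresentation $\bfM$ of $\cS$ has an apex, that is, a greatest two-sided cell among those which do not annihilate it.
\end{lemma}

\begin{proof}
Choose $x$ with $\rB_x\bfM\neq0$ and $\ta(x)$ maximal. If $\rB_y\bfM\neq0$, then $\rB_y\rF\rB_x\bfM\neq0$ for some $\rF$. Thus $\rB_z\bfM\neq0$ for some $z\geq_Jx,y$, and $z\sim_Jx$ by (S2).
\end{proof}

\subsection{Duflo involutions}

Fix a two-sided cell $\J$ and a left cell $\L\subseteq\J$ with Duflo involution $d$. Put $\H=\L\cap\L^{-1}$ and $a=\ta(\J)$. Let $\cC$ be the quotient of $\cS$ by the objects $\rB_x(k)$ with $x\not\leq_J\J$, and write $\rC_x=\rB_x(a)$ and $\rC=\rC_d$.

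For $\mathcal X\subseteq\J$, let $\mathcal X_{[k,l]}\subseteq\cC$ be the additive closure of the $\rC_x(j)$ with $x\in\mathcal X$ and $k\leq j\leq l$. The subcategories $\mathcal X_0$, $\mathcal X_{\geq k}$ and $\mathcal X_\bbZ$ are defined similarly. By (S1)--(S3), $\L_\bbZ$ is stable under left multiplication by $\cC$, and
\begin{equation}\label{eq:bounds}
\Hom(\J_{\geq1},\J_0)=0,\qquad \J_0\J_0\subseteq\J_{[0,2a]},\qquad \rB_w\J_0\subseteq\J_{[-a,a]}\quad(w\in W).
\end{equation}
Every $\rX\in\J_{\geq0}$ thus has a split quotient $\Pi\rX\in\J_0$ through which all morphisms to $\J_0$ factor uniquely. The asymptotic category $\cA_\H$ is $\H_0$, with product $\Pi(\rX\rY)$ and associator induced from $\cC$.

Let $\eta\colon R\to\rC$ and $\epsilon\colon\rC\to R(2a)$ span the corresponding morphism spaces of $\cS$.

\begin{lemma}\label{lem:unit}
For $\rX\in\L_{\geq0}$, the morphism $\rX\eta\colon\rX\to\rX\rC$ is a split monomorphism with complement in $\J_{\geq1}$. In particular, it induces a bijection $\Hom(\rX\rC,\rY)\to\Hom(\rX,\rY)$ for every $\rY\in\J_0$.
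\end{lemma}

\begin{proof}
We may assume that $\rX=\rC_x$. The summands of $\rB_{x^{-1}}\rB_x$ are of the form $\rB_z(j)$, with $z\in\L$ and $j\leq a$. By (S4), the coevaluation $R\to\rB_{x^{-1}}\rB_x$ factors through $\eta$. The triangle identity then shows that $\rB_x\eta$ splits. The complement is determined by (S3).
\end{proof}

The next proposition includes the weak form of the Klein--Elias--Hogancamp conjecture stated in \cite[Conjecture 8.11]{MMV}. For finite $W$, that form was proved in \cite{MMMTZ}.

\begin{proposition}\label{prop:frob}
The object $\rC$ is a separable graded Frobenius algebra in $\cC$. Every object of $\L_0$ has a unique right $\rC$-module structure, and every object of $\H_0$ has a unique bimodule structure.
\end{proposition}

\begin{proof}
For $\rX\in\L_0$, Lemma~\ref{lem:unit} gives a unique $r_\rX\colon\rX\rC\to\rX$ with $r_\rX\circ\rX\eta=\id$. Put $m=r_\rC$. The scalar $m\circ\eta\rC$ equals $1$, because $m\circ\eta\eta=\eta\neq0$. The morphisms $r_\rX\circ r_\rX\rC$ and $r_\rX\circ\rX m$ agree after precomposition with $\rX\rC\eta$, so they are equal. Thus $\rC$ is an algebra and $\rX$ is a module. Left actions are obtained symmetrically. For $\rX\in\H_0$, precomposition with $\rC\rX\eta$ shows that the two actions commute.

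By (S4), the evaluation $\rC\rC\to R(2a)$ vanishes on $\ker m\in\J_{\geq1}$. It is therefore a non-zero multiple of $\epsilon m$, so this pairing is non-degenerate and $\rC$ is Frobenius. The comultiplication $\delta\colon\rC\to\rC\rC(-2a)$ is a bimodule morphism. In $\cC$, it is a split monomorphism, while $m$ is a split epimorphism. By (S3) and \eqref{eq:RHL}, $m\rho^a\delta$ is a non-zero scalar. Multiplication by $\rho$ between the factors of $\rC\rC$ is a bimodule morphism, so a multiple of $\rho^a\delta$ is a bimodule section of $m$.
\end{proof}

\subsection{The monoidal category \texorpdfstring{$\cB_\H$}{B}}

By separability, relative tensor products over $\rC$ exist and are direct summands of ordinary products. Averaging shows that a morphism of (bi)modules which has a section in $\cC$ also has one as a morphism of (bi)modules. Let $\cB_\H$ be the monoidal category of $\rC$-bimodules in $\cC$.

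\begin{proposition}\label{prop:bimod}
\begin{enumerate}[(a)]
\item Every right $\rC$-module is a direct sum of modules $\rC_x(k)$ with $x\in\L$. Every bimodule is a direct sum of bimodules $\rC_x(k)$ with $x\in\H$.
\item The objects of $\H_0$ form a full monoidal subcategory of $\cB_\H$ equivalent to $\cA_\H$. The radical of $\cB_\H$ is a monoidal ideal, with quotient $\bigoplus_{k\in\bbZ}\cA_\H(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A right module $\rX\neq0$ is a summand of $\rX\rC$, so it lies in $\L_\bbZ$. After a shift, $\rX\in\L_{\geq0}$ and $\Pi\rX\neq0$. Every morphism from $\rX$ to an object of $\L_0$ is $\rC$-linear, as one checks by precomposing with $\rX\eta$. Hence $\rX\to\Pi\rX$ is a split epimorphism of modules, and we conclude by induction. The argument for bimodules is the same. It also proves fullness in (b).

(b) Let $\rX,\rY\in\H_0$. The bimodule $\rC\rC$ has summands $\rC$ and $\rC(2a)$, the latter because $m\rho^a\delta$ is invertible. Hence $\rX\otimes_\rC\rY$ and its shift by $2a$ are both summands of $\rX\rY\in\J_{[0,2a]}$. This forces $\rX\otimes_\rC\rY\in\H_0$.

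By Lemma~\ref{lem:unit}, $\rX\eta\rY$ is split with complement in $\J_{\geq1}$. Every morphism from $\rX\rY$ to $\J_0$ is therefore $\rC$-balanced. Thus $\rX\otimes_\rC\rY=\Pi(\rX\rY)$ as quotients of $\rX\rY$, which also identifies the associators. Finally, the radical is spanned by the morphisms between different shifts of objects of $\H_0$, so the last assertion follows.
\end{proof}

Let $\cK$ be the bicategory of bimodules in $\cC$ between the algebras $R$ and $\rC$, regarded as objects $\mathtt0$ and $\mathtt1$. Write $\rU\colon\mathtt0\to\mathtt1$ and $\rV\colon\mathtt1\to\mathtt0$ for $\rC$ as a left and as a right module, respectively. The pairs $(\eta,m)$ and $(\delta,\epsilon)$ give adjunctions
\begin{equation}\label{eq:adj}
\rU\dashv\rV\dashv\rU(-2a).
\end{equation}
The identity of $\mathtt1$ is a summand of $\rU\rV$. Hence every $1$-morphism is a summand of a composite of $\rU$, $\rV$ and objects of $\cC$, and so has a right adjoint. For the same reason, a non-zero birepresentation of $\cK$ is non-zero at $\mathtt0$, and it is non-zero at $\mathtt1$ exactly when $\rV\rU=\rC$ does not annihilate it. Applying Lemma~\ref{lem:restrict} at both objects, we obtain
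\begin{equation}\label{eq:morita}
\cS\saf_\J\simeq\cB_\H\saf.
\end{equation}
Below, $\bfM$ and $\bfN$ denote birepresentations which correspond under \eqref{eq:morita}. They are the two components of a simple birepresentation of $\cK$.

Let $\cI$ consist of the morphisms $f$ of $\cC$ such that $\rG f\rF\in\rad\cC$ for all $\rG\in(\L^{-1})_\bbZ$ and $\rF\in\L_\bbZ$. This is a monoidal ideal. It contains no non-zero identity, since $\rC\rC\rC\neq0$ and $\J$ is the greatest cell of $\cC$. Any monoidal ideal not contained in $\cI$ does contain one. Thus $\cC/\cI$ is the $\J$-simple quotient $\cS_{\leq\J}$ of \cite{MMV}.

\begin{lemma}\label{lem:ideal}
The ideal $\cI$ contains $\rad\cB_\H$ and all morphisms $\rB_x\to\rB_y(k)$ with $k>4a$. Moreover, $\bfM$ factors through $\cS_{\leq\J}$ if and only if $\rad\cB_\H$ annihilates $\bfN$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bimod}, a bimodule morphism is radical in $\cB_\H$ if and only if it is radical in $\cC$. Give $\rG$ and $\rF$ left and right module structures. For $f\in\rad\cB_\H$, the morphism $\rG f\rF=(\rG\rC)\otimes_\rC f\otimes_\rC(\rC\rF)$ is then radical. For $\rG,\rF\in\J_0$, we have $\rG\rB_x\rF\in\J_{[-a,3a]}$, which has no summand in common with $\rG\rB_y(k)\rF$ if $k>4a$. This proves the first assertion, and with it the ``only if'' part.

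Conversely, suppose that $\rad\cB_\H$ annihilates $\bfN$. Let $f\in\cI$, $\rF\in\cK(\mathtt1,\mathtt0)$ and $N\in\bfN$. Then $f_{\rF N}$ is annihilated by all $\rG\in\cK(\mathtt0,\mathtt1)$. The morphisms with this property form a proper stable ideal of $\bfM$, so $f_{\rF N}=0$.
\end{proof}

\subsection{Biequivalence}

\begin{definition}
An almost finitary birepresentation of $\cS$ is \emph{graded} if no non-zero object is isomorphic to a proper shift of itself. It is \emph{tempered} if, for some indecomposable $X$, the set $\{k\in\bbZ: X(k)\mid\rB_xX\text{ for some }x\in W\}$ is finite.
\end{definition}

Temperedness depends only on the Grothendieck group with its basis. We write $\cA_\H\saf^\bbZ$ for the $2$-category obtained from $\cA_\H\saf$ by replacing each morphism category with the direct sum of its formal shifts.

\begin{theorem}\label{thm:tempered}
Let $\J$ be any two-sided cell and $\H\subseteq\J$ any diagonal $H$-cell. The tempered birepresentations in $\cS\saf_\J$ form a $2$-category biequivalent to $\cA_\H\saf^\bbZ$. They are graded and factor through $\cS_{\leq\J}$. If $\H$ is finite, every graded birepresentation in $\cS\saf_\J$ is tempered.
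\end{theorem}

\begin{proof}
Fix indecomposables $X\in\bfM$ and $N\in\bfN$, and $1$-morphisms $\rF,\rG$ with $X\mid\rF N$ and $N\mid\rG X$. Let $\bfN_0$ be the additive closure of $\cA_\H N$, and consider the condition
\begin{equation}\label{eq:split}
N(k)\in\bfN_0\quad\Longrightarrow\quad k=0.
\end{equation}
By \eqref{eq:bounds}, the shifts occurring in $\rF\rB_x\rG$ and $\rG\rB_x\rF$ are bounded independently of $x$. If $X(k)\mid\rB_xX$, then $N(k)\mid\rG\rB_x\rF N$. Thus \eqref{eq:split} implies that $\bfM$ is tempered.

Suppose instead that $N(k)\in\bfN_0$ with $k\neq0$. For every $n\geq1$, there is then an $x_n\in\H$ with $N(nk)\mid\rC_{x_n}N$. Hence $X(nk)\mid\rF\rC_{x_n}\rG X$. Since $X$ was arbitrary, $\bfM$ is not tempered. If $\H$ is finite, two of the $N(nk)$ must moreover be isomorphic, and applying $\rV$ shows that $\bfM$ is not graded. This proves the last assertion.

Now assume \eqref{eq:split}. Every indecomposable $N'$ lies in some $\bfN_0(k)$. This $k$ is unique: some $N(j)$ lies in the additive closure of $\cA_\H N'$, and then $k=j$. The morphisms between different $\bfN_0(k)$ therefore generate a stable ideal inside the radical, so they vanish. Hence $\bfN=\bigoplus_k\bfN_0(k)$, the radical of $\cB_\H$ acts as zero, and $\bfN_0$ is simple over $\cA_\H$. Conversely, by Proposition~\ref{prop:bimod}, every object of $\cA_\H\saf$ gives such an $\bfN$.

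A morphism between two such birepresentations is the same as a morphism of $\cA_\H$-birepresentations $\bfN_0\to\bigoplus_k\bfN_0'(k)$. It has finitely many components, because $\bfN_0$ is generated by one object. This gives the biequivalence. Tempered birepresentations are graded because $N(k)\cong N$ only for $k=0$, and they factor through $\cS_{\leq\J}$ by Lemma~\ref{lem:ideal}.
\end{proof}

\section{Categorifications of the trivial module}\label{sec:trivial}

We say that a graded almost finitary birepresentation \emph{categorifies the trivial module} if it has a unique indecomposable object $X$ up to shift and isomorphism, and $\rB_sX\cong X(1)\oplus X(-1)$ for all $s\in S$. No positivity of the grading is assumed.

We use the presentation of the category of Bott--Samelson bimodules by polynomials, dots, trivalent vertices and $2m$-valent vertices \cite{El,EW2}. The bimodule $\rB_s$ has the left basis $c_s=1\otimes1$ and $c_s'=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$. The dots are given by $\epsilon_s(c_s)=1$ and $\eta_s(1)=c_s'$. We write $c$ for the element $c_{s_1}\otimes\dots\otimes c_{s_n}$ of $\rB_{s_1}\cdots\rB_{s_n}$.

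\subsection{Demazure algebras}

\begin{definition}
A \emph{Demazure algebra} is a commutative $R$-algebra $A$ with linear operators $\partial_s$, for $s\in S$, which are compatible with the Demazure operators on $R$ and satisfy $\partial_s^2=0$, the braid relations and
\begin{equation}\label{eq:leibniz}
\partial_s(uu')=\partial_s(u)u'+u\,\partial_s(u')-\alpha_s\partial_s(u)\partial_s(u').
\end{equation}
\end{definition}

As usual, we obtain operators $\partial_w$ for $w\in W$. By \eqref{eq:leibniz}, the formulas
\begin{equation}\label{eq:bimodule}
c_su=(u-\alpha_s\partial_su)\,c_s+(\partial_su)\,c_s',\qquad c_s'u=uc_s'
\end{equation}
make $A\otimes_R\rB_s$ into an $A$-bimodule. Taking tensor products over $A$ does the same for $A\otimes_R\rB$, where $\rB$ is any Bott--Samelson bimodule.

\begin{lemma}\label{lem:Z}
There is a Demazure algebra $Z=\bigoplus_{n\geq0}Z_{2n}$, with $Z_0=\bbC$ and $\partial_s$ of degree $-2$, such that the maps
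\begin{equation}\label{eq:cofree}
Z_{2n}\to\bbC^{\{w\,:\,\ell(w)=n\}},\qquad z\mapsto(\partial_wz)_w,
\end{equation}
are bijective. For every morphism $f$ of Bott--Samelson bimodules, $Z\otimes f$ is a morphism of $Z$-bimodules.
\end{lemma}

\begin{proof}
We follow \cite{KK}. Let $Q$ be the fraction field of $R$ and $F$ the algebra of functions $W\to Q$, with action $(x\phi)(w)=\phi(x^{-1}w)$. Make $F$ a $Q$-algebra through the equivariant embedding $r\mapsto(w\mapsto w^{-1}r)$. Then $F$ is a Demazure algebra with $\partial_s=\alpha_s^{-1}(1-s)$. By triangularity, $\phi\mapsto((\partial_w\phi)(e))_w$ is a bijection $F\to Q^W$.

Let $\widetilde Z$ be the span of the homogeneous $\phi$ with $(\partial_w\phi)(e)\in R$ for all $w$. It is stable under the $\partial_s$, and it is an $R$-subalgebra by \eqref{eq:leibniz}. Over the ring of constant $R$-valued functions, it is free with one generator of degree $2\ell(w)$ for each $w$. Let $Z$ be its quotient by the constant functions of positive degree.

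The last assertion passes to subalgebras and quotients, so it suffices to check it for $F$. We have $Q\otimes_R\rB=\bigoplus_{x\in W}\rB^x$, where $br=x(r)b$ for $b\in\rB^x$ and $r\in R$. Morphisms preserve this decomposition, as $\mathfrak h$ is faithful. It remains to see that $bu=x(u)b$ also holds for $u\in F$. For $\rB_s$, this follows by applying \eqref{eq:bimodule} to $c_s'$ and $c_s-\alpha_s^{-1}c_s'$. The general case follows by taking products.
\end{proof}

A \emph{Demazure subalgebra} of $Z$ is a graded $R$-subalgebra $A$ stable under all $\partial_s$. The smallest one is the image $\overline R$ of $R$. By Lemma~\ref{lem:Z}, $\rB\mapsto A\otimes_R\rB$ is a monoidal functor from $\cS$ to graded $A$-bimodules. It defines a birepresentation $\bfT_A$ on the graded free left $A$-modules of finite rank.

\begin{proposition}\label{prop:subalgebras}
The assignment $A\mapsto\bfT_A$ is a bijection from the Demazure subalgebras of $Z$ to the equivalence classes of simple birepresentations categorifying the trivial module.
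\end{proposition}

\begin{proof}
Clearly, $\bfT_A$ categorifies the trivial module. By \eqref{eq:bimodule}, its stable ideals correspond to the homogeneous ideals of $A$ which are stable under all $\partial_s$. By \eqref{eq:cofree}, any non-zero one contains $1$, so $\bfT_A$ is simple.

Conversely, let $\bfM$ be a simple categorification with indecomposable object $X$, and let $A$ be the opposite of $\bigoplus_k\Hom(X,X(k))$. Identify $\bfM$ with the graded free left $A$-modules of finite rank. The action is given by a monoidal functor $\Phi$ to graded $A$-bimodules, and $R$ maps to the centre of $A$. Since $\bfM$ is graded, reduction modulo the radical is a homomorphism $\chi\colon A\to\bbC$ which vanishes outside degree zero.

\emph{Step 1: the operators $\partial_s$.} On $\rB_sX$, the morphism $\epsilon_s$ is a split epimorphism and $\eta_s$ is a split monomorphism. By naturality, the same holds on $X$. Put $c_s'=\Phi(\eta_s)(1)$, and choose $c_s\in\Phi(\rB_s)$ of degree $-1$ with $\Phi(\epsilon_s)(c_s)=1$. These elements generate free summands in different degrees, so they form a left basis. Define $\partial_su$ as the coefficient of $c_s'$ in $c_su$. Applying $\Phi(\epsilon_s)$ gives \eqref{eq:bimodule}, and hence \eqref{eq:leibniz}. The polynomial forcing relation shows that $\partial_s$ is compatible with the Demazure operator on $R$.

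\emph{Step 2: $A$ is connected and commutative.} For a word $\underline w$ in $S$, iterating \eqref{eq:leibniz} gives
\[
\partial_{\underline w}(uu')=\sum_{\underline x,\underline y}r_{\underline x,\underline y}\,\partial_{\underline x}(u)\,\partial_{\underline y}(u'),
\]
with coefficients $r_{\underline x,\underline y}=r_{\underline y,\underline x}\in R$ independent of $u$ and $u'$. Therefore
\[
I=\{u\in A:\chi(\partial_{\underline w}u)=0\text{ for all words }\underline w\}
\]
is a proper homogeneous two-sided ideal containing all commutators. It is stable under all $\partial_s$, so $I=0$ by simplicity. Thus $A$ is commutative and concentrated in even non-negative degrees, with $A_0=\bbC$. In particular, $c_s$ is unique.

\emph{Step 3: $\Phi(f)=A\otimes f$.} The bases $c_s,c_s'$ identify $\Phi(\rB)$ with $A\otimes_R\rB$ for every Bott--Samelson bimodule $\rB$, compatibly with products. It suffices to consider generating morphisms $f$. For polynomials and dots, the claim holds by construction. The merge vanishes on $c_s\otimes c_s$ for degree reasons, and its values on the other basis vectors are fixed by the unit axiom. The split sends $c_s$ to a multiple of $c_s\otimes c_s$, which is fixed by the counit axiom. This determines the split, since $c_s$ generates $\Phi(\rB_s)$ as an $A$-$R$-bimodule.

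Let $\phi$ be a $2m$-valent vertex. By \cite{El}, we have $\phi(c)=c$ and $\phi=\phi J$. Here the Jones--Wenzl idempotent $J$ is built from dots and trivalent vertices, and its image is generated by $c$ as a bimodule. So it is enough to show that $\Phi(\phi)(c)=c$. For degree reasons, $\Phi(\phi)(c)$ is a scalar multiple of $c$. By the Jones--Wenzl relation, $\phi$ followed by dots on all strands is built from the generators already treated. Applying these dots shows that the scalar is $1$.

\emph{Step 4: the nil-Coxeter relations.} Let $\Tr$ denote the coefficient of $c_{s_1}'\otimes\dots\otimes c_{s_n}'$ in the left basis of tensor monomials, so that $\Tr(cu)=\partial_{s_1}\cdots\partial_{s_n}u$. The merge preserves $\Tr$, kills $c$ and is right $A$-linear, whence $\partial_s^2=0$. For degree reasons, $\Tr\circ\phi$ is a scalar multiple of $\Tr$. The braid relation on $R$ shows that the scalar is $1$. Since $\phi(cu)=cu$, the braid relation holds on $A$.

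\emph{Step 5: the embedding.} By \eqref{eq:cofree}, there is a unique graded linear map $\kappa\colon A\to Z$ which preserves $1$ and commutes with all $\partial_s$. It is compatible with the maps from $R$, and it is injective because $I=0$. By \eqref{eq:leibniz} and induction on the degree, $\kappa(uu')-\kappa(u)\kappa(u')$ is killed by all $\partial_s$, so it vanishes. Hence $\bfM\simeq\bfT_{\kappa(A)}$.

The operators $\partial_s$, and thus $\kappa(A)$, depend only on the equivalence class of $\bfM$. For $\bfM=\bfT_A$, the construction returns $A$.
\end{proof}

\subsection{The Galois correspondence}

Let $\fp=\bigoplus_{n\geq1}\fp_n$, where $\fp_n$ consists of the $R$-linear derivations of $Z$ of degree $-2n$ which commute with all $\partial_s$. This is a graded Lie algebra. For a Demazure subalgebra $A$ and a graded Lie subalgebra $\fk\subseteq\fp$, put
\[
\fp_A=\{D\in\fp:DA=0\},\qquad Z^\fk=\{z\in Z:\fk z=0\}.
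\]
These are a graded Lie subalgebra and a Demazure subalgebra, respectively. Let $\chi\colon Z\to Z_0$ be the projection, with kernel $Z_+$.

\begin{lemma}\label{lem:tangent}
The map $D\mapsto\chi D$ identifies $\fp_A$ with the graded dual of $Z_+/(Z_+^2+A_+)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a homogeneous functional on $Z$ vanishing on $\bbC+Z_+^2+A_+$. By \eqref{eq:cofree}, there is a unique homogeneous linear map $D$ which commutes with all $\partial_s$ and satisfies $\chi D=\lambda$. It is given by $\chi(\partial_wDz)=\lambda(\partial_wz)$. As $A$ is stable under the $\partial_w$, we have $DA=0$.

We show that $E(u,u'):=D(uu')-D(u)u'-uD(u')$ vanishes, by induction on $\deg u+\deg u'$. The choice of $\lambda$ gives $\chi E(u,u')=0$. By induction, $D$ commutes with multiplication by $\alpha_s$ on $\partial_s(u)\partial_s(u')$. So \eqref{eq:leibniz} gives
\[
\partial_sE(u,u')=E(\partial_su,u')+E(u,\partial_su')-\alpha_sE(\partial_su,\partial_su')=0.
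\]
Hence $E(u,u')=0$ by \eqref{eq:cofree}, and $D\in\fp_A$. Conversely, for any $D\in\fp_A$, the functional $\chi D$ vanishes on $\bbC+Z_+^2+A_+$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $(D_i)$ be a homogeneous basis of a graded Lie subalgebra $\fk\subseteq\fp$. Choose homogeneous $y_i\in Z_+$ with $\chi(D_iy_j)=\delta_{i,j}$. Then the monomials in the $y_i$ form a basis of $Z$ over $Z^\fk$.
\end{lemma}

\begin{proof}
The $y_i$ exist by Lemma~\ref{lem:tangent}. Let $U_n$ be the part of degree $-2n$ of the enveloping algebra of $\fk$, with its finite basis of ordered monomials $D^\beta$. By the Leibniz rule, $\chi(D^\beta y^\gamma)$ is zero if $|\beta|<|\gamma|$, and equals $\beta!\,\delta_{\beta,\gamma}$ if $|\beta|=|\gamma|$. Thus the $y^\gamma$ of degree $2n$ give a basis of the dual of $U_n$.

Consider a relation $\sum z_\gamma y^\gamma=0$ with $z_\gamma\in Z^\fk$, and let $2n$ be the largest degree of a monomial occurring in it. Applying $U_n$ shows that the coefficients of all monomials of degree $2n$ vanish. This proves linear independence.

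Let $F_n$ be the space of elements killed by $U_l$ for all $l>n$. Then $F_{-1}=0$ and the $F_n$ exhaust $Z$. For $z\in F_n$, the map $u\mapsto uz$ sends $U_n$ to $Z^\fk$. It therefore agrees with the map defined by some $Z^\fk$-linear combination $z'$ of monomials of degree $2n$. Then $z-z'\in F_{n-1}$, so the monomials span by induction.
\end{proof}

\begin{theorem}\label{thm:galois}
Let $(W,S)$ be any Coxeter system of finite rank. The assignment $\fk\mapsto\bfT_{Z^\fk}$ is a bijection from the graded Lie subalgebras of $\fp$ to the equivalence classes of simple birepresentations of $\cS$ which categorify the trivial module. Moreover, $Z^\fp=\overline R$, and
\begin{equation}\label{eq:hilbert}
\sum_{n\geq0}\dim(Z^\fk_{2n})\,t^n=\sum_{w\in W}t^{\ell(w)}\cdot\prod_{n\geq1}(1-t^n)^{\dim\fk_n}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:subalgebras}, we have to show that $A\mapsto\fp_A$ and $\fk\mapsto Z^\fk$ are mutually inverse.

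Given $A$, take $\fk=\fp_A$. By Lemma~\ref{lem:tangent}, the $y_i$ span $Z_+/(Z_+^2+A_+)$, so their monomials span $Z$ over $A$. These monomials form a basis over $Z^\fk\supseteq A$, whence $A=Z^\fk$. In particular, $Z^\fp=\overline R$.

Given $\fk$, take $A=Z^\fk$. By Lemma~\ref{lem:free}, the $y_i$ span $Z_+/(Z_+^2+A_+)$. Lemma~\ref{lem:tangent} then shows that the inclusion $\fk\subseteq\fp_A$ is an equality. Finally, \eqref{eq:hilbert} follows from \eqref{eq:cofree} and Lemma~\ref{lem:free}.
\end{proof}

\begin{corollary}\label{cor:growth}
If $W$ is finite, then $\fp=0$. If all irreducible components of $W$ are finite or affine, then $\fp$ is finite dimensional. Otherwise, $\dim\fp_n$ is unbounded, and there are Grassmannians of arbitrarily large dimension parametrizing pairwise inequivalent simple categorifications of the trivial module.
\end{corollary}

\begin{proof}
The algebra $Z$ is a polynomial ring over $\overline R$, with $\dim\fp_n$ variables of degree $2n$. This gives the first two claims, since $Z$ is finite dimensional in the first case and has polynomial growth in the second.

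In the remaining case, $W$ has exponential growth, see \cite[Theorem B]{Te}. If $\dim\fp_n$ were bounded, the Hilbert series of $Z$ would converge for $|t|<1$, a contradiction. Every subspace $P\subseteq\fp_n$ gives a Lie subalgebra $P\oplus\bigoplus_{l>n}\fp_l$.
\end{proof}

\section{The range of the asymptotic classification}\label{sec:range}

\subsection{The maximal cell}

No $\rB_x$ annihilates $\bfT_A$. By Lemma~\ref{lem:apex}, $W$ therefore has a greatest two-sided cell $\J_{\max}$, and this is the apex of $\bfT_A$.

\begin{theorem}\label{thm:dichotomy}
The following are equivalent.
\begin{enumerate}[(a)]
\item The group $W$ is finite.
\item Every graded birepresentation in $\cS\saf$ is tempered.
\item Every graded birepresentation in $\cS\saf_{\J_{\max}}$ factors through $\cS_{\leq\J_{\max}}$.
\end{enumerate}
If $W$ is infinite, then neither $\cS\saf_{\J_{\max}}$ nor its full sub-$2$-category of graded birepresentations is biequivalent to $\cD\saf$ or $\cD\saf^\bbZ$, for any almost fusion category $\cD$.
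\end{theorem}

\begin{proof}
Theorem~\ref{thm:tempered} shows that (a) implies (b) and that (b) implies (c). Let $W$ be infinite, and choose $w$ with $\ell(w)>4\ta(\J_{\max})$. In the Bott--Samelson bimodule of a reduced expression for $w$, the summand $\rB_w$ contains $c$. Applying dots to all strands thus gives a surjection $\epsilon_w\colon\rB_w\to R(\ell(w))$. It acts on every object of $\bfT_A$ as a split epimorphism. On the other hand, $\epsilon_w\in\cI$ by Lemma~\ref{lem:ideal}. Hence (c) fails.

The regular birepresentation of an almost fusion category is simple, and it has a non-zero exact morphism to every simple birepresentation. It is therefore enough to show that no simple $\bfM$ has non-zero morphisms both to $\bfT_A$ and to a tempered birepresentation $\bfM'$ with apex $\J_{\max}$. Note that such an $\bfM'$ exists by Theorem~\ref{thm:tempered}.

A non-zero morphism $\bfM\to\bfM'$ is faithful by simplicity, so $\epsilon_w$ annihilates $\bfM$. Then $\epsilon_w$ vanishes on the image of any morphism $\bfM\to\bfT_A$, which forces that image to be zero.
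\end{proof}

\subsection{Relative hard Lefschetz}

\begin{definition}
A birepresentation in $\cS\saf$ is \emph{Lefschetz} if it has an indecomposable object $X$ with the following property. For all $x\in W$, $k\geq0$ and dominant regular $\rho$, multiplication by $\rho^k$ between $\rB_x$ and $X$ induces an isomorphism
\[
\mult(X(k),\rB_xX)\to\mult(X(-k),\rB_xX).
\]
\end{definition}

\begin{lemma}\label{lem:lefschetz}
All $\bfT_A$ and all tempered simple birepresentations are Lefschetz.
\end{lemma}

\begin{proof}
For $\bfT_A$, the multiplicity spaces are the graded pieces of $\bbC\otimes_R\rB_x$. The claim is then the hard Lefschetz theorem of \cite{EW1}.

Let $\bfM$ be tempered, so that $\bfN=\bigoplus_k\bfN_0(k)$. Choose $0\neq N\in\bfN_0$ and an indecomposable $X\mid\rV N$. For $\rF\in\L_0$, we have $\rU\rF\in\H_{[0,2a]}$. By \eqref{eq:adj}, it follows that
\[
\Hom(\rV N(j),\rF N)=0\quad(j>0),\qquad\Hom(\rF N,\rV N(j))=0\quad(j<0).
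\]
Thus $X(j)\mid\rF N$ only if $j=0$.

By Proposition~\ref{prop:bimod}, $\rB_x\rV=\bigoplus_j\rF_j(j)$ as right modules, with $\rF_j\in\L_0$. Hence $\mult(X(j),\rB_x\rV N)=\mult(X,\rF_jN)$. By \eqref{eq:RHL}, the component $\rF_k\to\rF_{-k}$ of $\rho^k$ is an isomorphism. This gives the required isomorphism for $\rB_x\rV N$. Multiplication by $\rho^k$ is natural, so the isomorphism restricts to the summand $\rB_xX$.
\end{proof}

\subsection{Indefinite type}

In this subsection, $W$ is irreducible and neither finite nor affine. Let $V\subseteq\mathfrak h_\bbC^*$ be the span of the roots. Its invariant form has rank at least three. By a theorem of Benoist and de la Harpe \cite{BH}, the Zariski closure $G$ of $W$ in $\mathrm{GL}(V)$ is the group of all isometries fixing the radical of the form pointwise. In particular, the orbit of any root under the identity component $G^\circ$ spans $V$.

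\begin{proposition}\label{prop:nilpotent}
If some $\rB_x$ annihilates a birepresentation $\bfM$, then every element of $V$ acts nilpotently on $\bfM$.
\end{proposition}

\begin{proof}
Let $\mathfrak a\subseteq R$ be the homogeneous ideal of polynomials acting as zero. An $s$-coloured circle enclosing $f$ evaluates to $\alpha_s\partial_s(f)=f-s(f)$. Hence $\mathfrak a$ is $W$-stable.

After inverting all roots, $\rB_x$ is the direct sum of its components indexed by elements of $W$. The surjection $\epsilon_x\colon\rB_x\to R(\ell(x))$ vanishes on all components except the one indexed by $e$. That component consists of central elements, so $\epsilon_x$ acquires a bimodule section. Clearing denominators, we find that a product of roots $\beta_1\cdots\beta_r$ factors through a shift of $\rB_x$, and so lies in $\mathfrak a$.

Let $\lambda\in\mathfrak h_\bbC$ be a zero of $\mathfrak a$. The function $g\mapsto\prod_i\langle g\beta_i,\lambda\rangle$ vanishes on $W$, and hence on $G$. As $G^\circ$ is irreducible, one of the factors vanishes on $G^\circ$. Thus $V$ vanishes at $\lambda$, and the claim follows from the Nullstellensatz.
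\end{proof}

\begin{theorem}\label{thm:indefinite}
Let $W$ be irreducible of finite rank and neither finite nor affine. Let $\H$ be a diagonal $H$-cell in a two-sided cell $\J$.
\begin{enumerate}[(a)]
\item If $\J\neq\J_{\max}$, a birepresentation in $\cS\saf_\J$ is Lefschetz if and only if it is tempered. The Lefschetz ones thus form a $2$-category biequivalent to $\cA_\H\saf^\bbZ$.
\item If $\J=\J_{\max}$, there is no such biequivalence, and non-tempered Lefschetz birepresentations occur in families of arbitrarily large dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The smallest eigenvalue of the Cartan matrix is negative. By the Perron--Frobenius theorem, it has a positive eigenvector $(u_s)$. Then $\rho=-\sum_su_s\alpha_s$ is dominant regular and lies in $V$. Since $\J_{\max}$ annihilates $\bfM$, Proposition~\ref{prop:nilpotent} shows that some $\rho^n$ acts as zero. If $\bfM$ is Lefschetz, then $\mult(X(\pm k),\rB_xX)=0$ for all $x$ and all $k\geq n$, so $\bfM$ is tempered. The rest follows from Lemma~\ref{lem:lefschetz} and Theorem~\ref{thm:tempered}.

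(b) By Lemma~\ref{lem:lefschetz}, the birepresentations $\bfT_A$ and $\bfM'$ in the proof of Theorem~\ref{thm:dichotomy} are Lefschetz, so that proof applies. The families are provided by Corollary~\ref{cor:growth}.
\end{proof}

\begin{example}
Suppose in addition that the form is non-degenerate and $V=\mathfrak h_\bbC^*$, and let $q\in R$ be the invariant quadric. The kernel of $R\to Z$ is $W$-stable and contains $q$. By Lemma~\ref{lem:lefschetz}, it contains no power of a dominant regular element. Its zero set is therefore a non-zero $G$-stable subset of the cone $q=0$, and hence the whole cone. Thus $\overline R=R/(q)$, and \eqref{eq:hilbert} becomes
\[
\prod_{n\geq1}(1-t^n)^{-\dim\fp_n}=\frac{(1-t)^{|S|}}{1-t^2}\sum_{w\in W}t^{\ell(w)}.
\]
For the universal Coxeter group of rank three, this equals $(1-t)^2/(1-2t)$. In that case, $\fp$ has the graded dimension $0,1,2,3,6,9,\dots$ of the derived subalgebra of the free Lie algebra on two generators.
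\end{example}

\section{A finitary example}\label{sec:example}

For infinite $W$, the birepresentations $\bfT_A$ have maximal apex and an infinite dimensional underlying algebra. We now show that the reduction to $\cS_{\leq\J}$ can fail without either feature.

Let $S=\{s_0,s_1,s_2\}$, with $m_{01}=m_{12}=3$ and $m_{20}=\infty$, and read indices modulo $3$. The non-trivial elements with a unique reduced expression form a two-sided cell $\J$, see \cite{Lu2}. It contains $s_0$ and is not maximal.

Put $E_0=\{x_0\}$, $E_1=\{x_1\}$ and $E_2=\{x_2,y_1,y_2,y_3\}$. Let $\nu(x_2)=1$, and let $\nu(b)=-1$ for the other five elements, so that
\begin{equation}\label{eq:cartan}
\sum_{b\in E_i}\nu(b)=\partial_{s_i}(\alpha_{s_{i+1}})=\partial_{s_{i+1}}(\alpha_{s_i}).
\end{equation}
Define an algebra $\Lambda$ of dimension $18$ as follows. A basis consists of orthogonal idempotents $e_i$, elements $z_i\in e_i\Lambda e_i$, and elements $b\in e_i\Lambda e_{i+1}$ and $b^*\in e_{i+1}\Lambda e_i$ for $b\in E_i$. The non-zero products not involving idempotents are
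\[
bb^*=z_i,\quad b^*b=\nu(b)z_{i+1},\quad x_0x_1=x_2^*,\quad x_1x_2=x_0^*,\quad x_2x_0=-x_1^*.
\]
With either bracketing, the only non-zero triple products of such elements are $x_0x_1x_2=z_0$, $x_1x_2x_0=-z_1$ and $x_2x_0x_1=z_2$. Hence $\Lambda$ is associative. It is graded, with $x_2$ in degree $0$, with $x_2^*$ and the $z_i$ in degree $2$, and with all other $b,b^*$ in degree $1$. Let $\tr$ be the Frobenius form which is $1$ on the $z_i$ and zero on the other basis vectors.

\begin{proposition}\label{prop:finitary}
The assignment $\rB_{s_i}\mapsto\Lambda e_i\otimes_\bbC e_i\Lambda(1)$ defines a simple birepresentation of $\cS$ on the finitely generated graded projective $\Lambda$-modules. It has apex $\J$ and does not factor through $\cS_{\leq\J}$.
\end{proposition}

\begin{proof}
Send a linear polynomial $f$ to the central element $\sum_i\partial_{s_i}(f)z_i$. Let $(u_j)$ and $(u^j)$ be bases of $\Lambda e_i$ and $e_i\Lambda$ with $\tr(u^ju_l)=\delta_{j,l}$. The bimodule $\Lambda e_i\otimes e_i\Lambda$ is a Frobenius algebra with the following structure maps:
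\begin{align*}
1&\mapsto\textstyle\sum_ju_j\otimes u^j, & u\otimes u'\otimes u''&\mapsto\tr(u')\,u\otimes u'',\\
u\otimes u'&\mapsto uu', & u\otimes u'&\mapsto u\otimes e_i\otimes u'.
\end{align*}
The needle relation holds because $\tr(e_i)=0$. The barbell is
\[
\sum_ju_ju^j=2z_i+\sum_{b\in E_i}\nu(b)z_{i+1}+\sum_{b\in E_{i-1}}\nu(b)^{-1}z_{i-1},
\]
which is the image of $\alpha_{s_i}$ by \eqref{eq:cartan}. It suffices to check polynomial forcing for linear $f$. Both sides of that relation send $e_i\otimes e_i$ to $\partial_{s_i}(f)(z_i\otimes e_i+e_i\otimes z_i)$.

If $m_{ij}=3$, then $e_i\Lambda e_j$ and $e_j\Lambda e_i$ are one-dimensional. So $\rB_{s_i}\rB_{s_j}\rB_{s_i}$ and its summand $\rB_{s_i}$ have isomorphic images, and the Jones--Wenzl idempotent maps to zero. The two-colour relations therefore hold if we send the $6$-valent vertices to zero. There are no three-colour relations, so we obtain a birepresentation. It is annihilated by $\rB_{s_0s_1s_0}$ and $\rB_{s_1s_2s_1}$, and hence by every $\rB_x$ with $x\notin\J\cup\{e\}$.

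If $f$ is a non-zero morphism of projective modules, then $e_if\neq0$ for some $i$. So $\rB_{s_i}f$ has the identity of a shift of $\Lambda e_i$ as a direct summand. Since all $e_j\Lambda e_i$ are non-zero, the birepresentation is simple, with apex $\J$.

Finally, take $d=s_0$, and consider
\[
\theta\colon\rB_{s_0s_1s_2s_0}=\rB_{s_0}\rB_{s_1}\rB_{s_2}\rB_{s_0}\to\rB_{s_0}(1),
\]
given by dots on the two middle strands followed by the merge. This is a radical morphism of $\rC$-bimodules, so $\theta\in\cI$ by Lemma~\ref{lem:ideal}. It acts through the form $\tr(uu'u'')$ on $e_0\Lambda e_1\otimes e_1\Lambda e_2\otimes e_2\Lambda e_0$. This form is non-zero, because $\tr(x_0x_1x_2)=1$.
\end{proof}

By Theorem~\ref{thm:tempered}, this birepresentation is not tempered. The Lefschetz condition in Theorem~\ref{thm:indefinite}(a) is therefore needed even for finitary birepresentations.

\begin{thebibliography}{MMMTZ}

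\bibitem[BH]{BH} Y.~Benoist, P.~de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. 140 (2004), 1357--1366.

\bibitem[CH]{CH} X.~Chen, H.~Hu, \emph{Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank}, arXiv:2503.06432.

\bibitem[El]{El} B.~Elias, \emph{The two-color Soergel calculus}, Compos. Math. 152 (2016), 327--398.

\bibitem[ERT]{ERT} B.~Elias, L.~Rogel, D.~Tubbenhauer, \emph{Idempotents, traces, and dimensions in Hecke categories}, arXiv:2507.10061.

\bibitem[EW1]{EW1} B.~Elias, G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014), 1089--1136.

\bibitem[EW2]{EW2} B.~Elias, G.~Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016), 295--374.

\bibitem[EW3]{EW3} B.~Elias, G.~Williamson, \emph{Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. 23 (2021), 2549--2581.

\bibitem[HX]{HX} J.~Hu, S.~Xue, \emph{The optimal bound of Lusztig's $a$-functions for Coxeter groups of finite rank}, arXiv:2612.49527.

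\bibitem[Ka]{Ka} V.~Kac, \emph{Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. 80 (1985), 69--79.

\bibitem[KK]{KK} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986), 187--237.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, revised version, arXiv:math/0208154v2.

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. 277 (1983), 623--653.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang, \emph{Simple transitive $2$-representations of Soergel bimodules for finite Coxeter types}, Proc. Lond. Math. Soc. 126 (2023), 1585--1655.

\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz, \emph{Almost finitary birepresentation theory and applications to affine Soergel bimodules}, arXiv:2604.20604.

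\bibitem[MM]{MM} J.~Milnor, J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[Pa]{Pa} L.~Patimo, \emph{A Hom formula for Soergel modules}, arXiv:2504.06161.

\bibitem[Te]{Te} T.~Terragni, \emph{On the growth of a Coxeter group}, Groups Geom. Dyn. 10 (2016), 601--618.

\end{thebibliography}

\end{document}
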